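# Sharp criteria for a function class to be avoided by a singular model space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malman proved that if $\lambda_n$ increases to infinity, there is a singular inner function $\theta$ such that $\sum\lambda_n|\hat f(n)|^2=\infty$ for every nonzero $f\in K_\theta$. We show that, for an arbitrary nonnegative sequence, such a $\theta$ exists if and only if the sequence is unbounded. In particular, every infinite set of Taylor coefficients, however sparse, is a uniqueness set for some singular model space. We also give necessary and sufficient conditions for Orlicz classes, for solid Banach spaces, and for rates of convergence of arbitrary linear processes. All of these follow from one theorem on the cyclicity of generic singular inner functions, which assumes no monotonicity, compactness or shift invariance.

## 1. Introduction

Let $m$ be normalized Lebesgue measure on the unit circle $\mathbb T$, and let $\langle f,g\rangle=\int f\bar g\,dm$. For a finite positive measure $\mu$ on $\mathbb T$ put
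$$S_\mu(z)=\exp\Big(-\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\Big),\qquad z\in\mathbb D .$$
A *singular inner function* is $\theta=S_\mu$ with $\mu\ne0$ singular. Its model space is $K_\theta=H^2\ominus\theta H^2$.

For a compact set $E\subset\mathbb T$, let $P(E)$ be the compact metrizable space of probability measures on $E$, with the weak\* topology. A property holds for *generic* $\mu\in P(E)$ if it holds on a dense $G_\delta$ set. A *Banach space of analytic functions* is one that embeds continuously in $\mathrm{Hol}(\mathbb D)$. A function is *cyclic* in such a space if its polynomial multiples are dense.

We call a class $X$ of analytic functions **avoided** if $X\cap K_\theta\subset\{0\}$ for some singular inner function $\theta$.

### Previous results

Aleksandrov [1] proved that functions from the disc algebra are dense in every $K_\theta$. Limani and Malman [8] extended this to functions with uniformly convergent Taylor series. In the other direction, the following classes are known to be avoided.

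* The spaces $H^2_\lambda=\{f:\sum\lambda_n|\hat f(n)|^2<\infty\}$ with $\lambda_n=(n+1)^\alpha$, $\alpha>0$ (Dyakonov and Khavinson [4]).
* The Wiener algebra (Limani and Malman [8, 9], using a construction of Anderson, Fernández and Shields [2]).
* Every $H^2_\lambda$ with $\lambda_n$ increasing to $\infty$, and hence every class defined by a modulus of continuity (Malman [10], using Ransford [11]).
* The Orlicz classes $\{f:\sum\Phi(|\hat f(n)|)<\infty\}$, where $\Phi$ is convex and doubling and $\Phi(t)/t^2\to\infty$ as $t\to0$ (Limani [7]).

Limani [7] also constructed cyclic singular inner functions in weighted little Bloch spaces and in $\ell^p_A$, $p>2$. He showed too that every decreasing coefficient majorant tending to zero is violated by all nonzero functions of some de Branges–Rovnyak space. Dayan and Seco [3] gave a smoothness condition on $\mu$ that makes $S_\mu$ cyclic in $\ell^p_A$ and in the Besov spaces $D^p_{p-1}$, $p>2$.

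### New results

A Banach space $X$ of analytic functions is *solid* if $f\in X$ and $|\hat g(n)|\le|\hat f(n)|$ for all $n$ imply $g\in X$ and $\|g\|_X\le\|f\|_X$.

**Theorem 1.**

(a) *Let $\lambda_n\ge0$ be arbitrary. Then $H^2_\lambda$ is avoided if and only if $\sup_n\lambda_n=\infty$.*

(b) *Let $\Lambda$ be any infinite set of nonnegative integers, and let $\varepsilon_n>0$ for $n\in\Lambda$. The class $\{f:\sup_{n\in\Lambda}|\hat f(n)|/\varepsilon_n<\infty\}$ is avoided if and only if $\inf_{n\in\Lambda}\varepsilon_n=0$.*

(c) *Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Phi(0)=0$. The class $\{f:\sum\Phi(|\hat f(n)|)<\infty\}$ is avoided if and only if $\limsup_{t\to0}\Phi(t)/t^2=\infty$.*

(d) *A solid Banach space $X$ containing the polynomials is avoided if and only if $H^2\not\subset X$.*

*In each case, when the condition holds, $\theta=S_\mu$ works for generic $\mu\in P(\mathbb T)$. So a single $\theta$ works for any countable family of such classes.*

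Part (a) is the optimal form of Malman's theorem, and part (c) is the optimal form of Limani's theorem on Orlicz classes and model spaces. Part (b) has the following consequence.

> For every infinite set $\Lambda$ of nonnegative integers there is a singular inner function $\theta$ such that each $f\in K_\theta$ is determined by the coefficients $\hat f(n)$, $n\in\Lambda$.

The class avoided here is the closed subspace of $H^2$ spanned by all monomials except an arbitrarily sparse sequence. Its members need have no smoothness and no extra summability.

The next theorem is not restricted to Taylor coefficients.

**Theorem 2.** *Let $A_j:H^2\to Z_j$ be bounded linear maps into normed spaces, with $\|A_jf\|\to0$ for every $f\in H^2$. The following are equivalent.*

(i) *The convergence $\|A_jf\|\to0$ is not uniform on the unit ball of $H^\infty$.*

(ii) *For every positive sequence $\varepsilon_j\to0$ there is a singular inner function $\theta$ such that*
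$$\limsup_{j\to\infty}\frac{\|A_jf\|}{\varepsilon_j}=\infty\qquad\text{for every } f\in K_\theta\setminus\{0\}.$$

For example, fix a set $J\subset\mathbb T$ of positive measure and positive sequences $t_j\to0$, $\varepsilon_j\to0$. Then there is a $\theta$ such that every nonzero $f\in K_\theta$ satisfies
$$\limsup_{j\to\infty}\frac1{\varepsilon_j}\int_J|f(e^{it_j}\zeta)-f(\zeta)|\,dm(\zeta)=\infty .$$
Condition (i) is checked on monomials. This strengthens the theorem of [10] on moduli of continuity.

Both theorems come from the following result. Fix $2\le p<\infty$ and a continuous seminorm $\rho$ on $H^p$. Call a sequence $(q_j)$ **$\rho$-null** if $q_j\to0$ weakly in $H^p$ and $\rho(q_j)\to0$. Let $E_\rho$ be the complement of the union of all open arcs on which every $\rho$-null sequence tends to zero in measure.

**Theorem 3.** *Suppose that some $\rho$-null sequence does not tend to zero in measure on $\mathbb T$. Then $m(E_\rho)>0$. For generic $\mu\in P(E_\rho)$, the measure $\mu$ is singular and the polynomial multiples of $S_\mu$ are $\rho$-dense in $H^p$. If $\rho$ is rotation invariant, then $E_\rho=\mathbb T$.*

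This gives a necessary condition for any theorem of Aleksandrov's type, with no invariance assumption on the space.

**Corollary 4.** *Let $X$ be a Banach space that is continuously and densely embedded in $H^2$ and is not avoided. Then for every $\varepsilon>0$ there is a constant $C$ such that each $f$ in the unit ball of $H^\infty$ admits $g\in X$ with $\|g\|_X\le C$ and $\|f-g\|_2<\varepsilon$.*

It also produces cyclic vectors.

**Corollary 5.** *Let $Y$ be a Banach space of analytic functions that contains $H^p$ as a dense subspace, where $2\le p<\infty$.*

(a) *If some bounded sequence in $H^p$ tends to zero in $Y$ but not in measure, then $Y$ has a cyclic singular inner function. If also rotations are isometries of $Y$, then $S_\mu$ is cyclic for generic $\mu\in P(\mathbb T)$.*

(b) *Suppose that $p=2$, that rotations are isometries of $Y$, and that $Y$ has Rademacher type $2$. Then $Y$ has a cyclic singular inner function if and only if $Y\neq H^2$.*

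We do not claim that the hypothesis of Theorem 3 is necessary for every seminorm. Cyclicity in the Bloch-type spaces of [2, 7], which contain no $H^p$, lies outside its scope.

### Method

The duality between avoidance and cyclicity is the one used in [4, 7, 10]. The new ingredient is the way $\theta$ is found.

We add small multiples of the $q_j$ to a monomial. The boundary values then perform a planar random walk, which we stop when it comes very close to the origin. Stopping changes the sum only slightly in $L^p$, but it keeps the local means of its log-modulus near zero. As the walk spreads out, the positive part of the logarithm becomes large, so the negative part must become large too. That negative part supplies the measure $\mu$.

Probabilistic constructions for the related problem of simultaneous approximation go back to Kahane and Katznelson [5]; see also [7]. The use of Baire category to construct thin objects in harmonic analysis goes back to Kaufman [6]. Truncation by outer functions is a standard device.

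## 2. Preliminaries

In Sections 2–4 we fix $p\in[2,\infty)$ and normalize so that $\rho\le\|\cdot\|_p$. We write $\log^-x=\max(0,-\log x)$. The Riesz projection is $P_+$, and $P_-=I-P_+$.

A sequence is weakly null in $H^p$ exactly when it is bounded and tends to zero pointwise in $\mathbb D$. For sequences bounded in $L^p$, convergence to zero in measure on a set $J$ is equivalent to convergence to zero in $L^1(J)$. We use three further facts.

**(F1)** If $(u_j)$ is bounded in $H^\infty$ and tends to zero pointwise in $\mathbb D$, then $u_j^l\to0$ weak\* in $L^\infty$ for each $l\ge1$. Moreover, $\|P_-(\chi u_j)\|_p\to0$ for each $\chi\in L^\infty$.

Indeed, each Taylor coefficient of $u_j^l$ tends to zero. This proves the first assertion, and also the second when $\chi$ is a trigonometric polynomial. For general $\chi$, approximate in $L^p$ and use the boundedness of $P_-$ on $L^p$.

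**(F2)** If $x\in L^p$ and $y_j\to0$ weakly in $L^p$, then
$$\limsup_j\|x+y_j\|_p^2\le\|x\|_p^2+(p-1)\limsup_j\|y_j\|_p^2 .$$

This follows from the standard smoothness inequality, valid for $p\ge2$ and $x\ne0$:
$$\|x+y\|_p^2\le\|x\|_p^2+2\|x\|_p^{2-p}\operatorname{Re}\int|x|^{p-2}\bar xy\,dm+(p-1)\|y\|_p^2 .$$

**(F3)** Put $\Psi(w)=\log(1+|w|^2)$. There is an absolute constant $C_0>0$ such that, for all $w,h\in\mathbb C$,
$$\Psi(w+h)\ge\Psi(w)+\operatorname{Re}\Big(\frac{2\bar wh}{1+|w|^2}-\frac{\bar w^2h^2}{(1+|w|^2)^2}\Big)+e^{-2\Psi(w)}|h|^2-C_0|h|^3 .$$

This is Taylor's formula, since the third derivatives of $\Psi$ are bounded on $\mathbb C$.

For $q\in H^p$ and $M>0$, let $F$ be the outer function with $F(0)>0$ and $|F|=\min(1,M/|q|)$ on $\mathbb T$. Define $q^{[M]}=qF$. Then:

* $|q^{[M]}|=\min(|q|,M)$ on $\mathbb T$;
* $|q^{[M]}|\le|q|$ in $\mathbb D$, so truncation preserves weakly null sequences;
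* $(q^{[M']})^{[M]}=q^{[M]}$ whenever $M'\ge M$.

**Lemma 6.** *For $q\in H^p$ and $M>0$,*
$$\|q-q^{[M]}\|_1\le\frac{\|q\|_2^2}{M},\qquad \|q-q^{[M]}\|_p\le4\big(\|q\|_p^p-\|q^{[M]}\|_p^p\big)^{1/p}.$$

*Proof.* Since $|F|\le1$,
$$\|1-F\|_2^2\le2(1-F(0))\le2\int\log^+\frac{|q|}{M}\,dm .$$
The right side is at most $\|q\|_2^2/M^2$, so the Cauchy–Schwarz inequality gives the first estimate.

Put $\Delta=\int(|q|^p-M^p)_+\,dm=\|q\|_p^p-\|q^{[M]}\|_p^p$. Since $|1-F|\le2$ and $\log^+x\le(x^p-1)_+$,
$$M^p\|1-F\|_p^p\le2^{p-2}M^p\|1-F\|_2^2\le2^p\Delta .$$
The second estimate now follows from
$$|q|\,|1-F|\le M|1-F|+2(|q|-M)_+,\qquad (|q|-M)_+^p\le(|q|^p-M^p)_+ .\qquad\square$$

## 3. The stopped walk

**Proposition 7.** *Let $(q_j)$ be $\rho$-null, and let $J_1,\dots,J_d\subset\mathbb T$ be measurable sets with $\liminf_j\int_{J_i}|q_j|\,dm>0$ for each $i$. For every integer $k\ge0$ and all $\varepsilon,L>0$ there is a nonzero $G\in H^p$ such that*
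$$\rho(G-z^k)<\varepsilon,\qquad\int_{J_i}\log^-|G|\,dm\ge L\quad(1\le i\le d).$$

*Proof.* We may assume $\|q_j\|_p\le1$. After passing to a subsequence, we may also assume that

* $\min(|q_j|,1)^2$ converges weak\* in $L^\infty$ to a function $\sigma$, with $0\le\sigma\le1$;
* $t(M)=\lim_j\|q_j^{[M]}\|_p^p$ exists for every integer $M\ge1$.

The function $t$ is nondecreasing and bounded. Each number $a_i=\int_{J_i}\sigma\,dm$ is positive, since otherwise $q_j\to0$ in measure on $J_i$.

**Step 1: parameters.** We choose them in the following order.

First put
$$L'=2L+6,\qquad \kappa=\tfrac12\min_i a_ie^{-2L'/a_i}.$$
Fix $\tau>L'/\kappa$, and put $\beta=\varepsilon/(4\sqrt{p\tau})$.

Second, fix an integer $M\ge1$ with $4(\sup t-t(M))^{1/p}\le\beta$.

Third, for a large integer $N$ put
$$\delta=\sqrt{\tau/N},\qquad r=\delta M,\qquad\eta=\frac{\tau+2}{\log(1/(2r))}.$$
All three tend to zero as $N\to\infty$. Fix $N$ so large that
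$$r\le\tfrac14,\qquad r^2<\tfrac\varepsilon2,\qquad M\eta^{1/p}\le\beta,\qquad\eta+2C_0\delta M^3\le\min(\kappa,1/\tau).\tag{1}$$

Finally, fix an integer $M'\ge M$ with $N\delta/M'\le r^2$.

Write $q_j=u_j+v_j+s_j$, where
$$u_j=q_j^{[M]},\qquad v_j=q_j^{[M']}-q_j^{[M]},\qquad s_j=q_j-q_j^{[M']}.$$
These three sequences are weakly null in $H^p$. By Lemma 6, applied to $q_j^{[M']}$ at level $M$ and to $q_j$ at level $M'$,
$$\|u_j\|_\infty\le M,\qquad\|u_j\|_2\le1,\qquad\limsup_j\|v_j\|_p\le\beta,\qquad\|s_j\|_1\le1/M'.\tag{2}$$

**Step 2: the walk.** We define functions on $\mathbb T$, not necessarily analytic. Start with $W_0=z^k$ and $R_0=0$. For $1\le n\le N$, let $\chi_n$ be the indicator function of $\{|W_{n-1}|\ge2r\}$, and set
$$W_n=W_{n-1}+\delta\chi_nu_{j_n},\qquad R_n=R_{n-1}+\delta\big((1-\chi_n)u_{j_n}+v_{j_n}\big).$$
The index $j_n$ is chosen below. For any choice of indices, $W_n$ is bounded and
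$$|W_n|\ge r\quad\text{a.e.},\tag{3}$$
because $|\delta u_j|\le r$. Put
$$\eta_n=m\{\chi_n=0\},\qquad x_{i,n}=\int_{J_i}\Psi(W_n)\,dm .$$

We claim that, once $j_1,\dots,j_{n-1}$ are fixed, the following five inequalities hold for all sufficiently large $j_n$:
$$\|W_n\|_2^2\le\|W_{n-1}\|_2^2+2\delta^2,\tag{4}$$
$$\|R_n\|_p^2\le\|R_{n-1}\|_p^2+p\delta^2(M\eta_n^{1/p}+\beta)^2,\tag{5}$$
$$\|P_-(W_n-W_{n-1})\|_p+\delta\rho(q_{j_n})\le r^2/N,\tag{6}$$
$$\Big|\int_J\big(\log|W_n|-\log|W_{n-1}|\big)\,dm\Big|\le\frac1N\qquad(J=\mathbb T,J_1,\dots,J_d),\tag{7}$$
$$x_{i,n}\ge x_{i,n-1}+\delta^2\big(a_ie^{-2x_{i,n-1}/a_i}-\eta_n-2C_0\delta M^3\big)\qquad(1\le i\le d).\tag{8}$$

Note that $W_{n-1}$, $R_{n-1}$ and $\chi_n$ do not depend on $j=j_n$. Inequalities (4) and (5) follow from (2) and (F2), the latter used with exponents $2$ and $p$ respectively. Inequality (6) follows from (F1) and $\rho(q_j)\to0$.

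For (7), put $\phi=\delta\chi_n/W_{n-1}\in L^\infty$. Then $|\phi u_j|\le\frac12$, and
$$\log|W_n|-\log|W_{n-1}|=\operatorname{Re}\sum_{l\ge1}\frac{(-1)^{l-1}}{l}\phi^lu_j^l .$$
The $l$-th term is bounded by $2^{-l}$, and its integral over $J$ tends to zero as $j\to\infty$, by (F1). This proves (7).

For (8), apply (F3) with $w=W_{n-1}$ and $h=\delta\chi_nu_j$, and integrate over $J_i$. The integrals of the terms containing $h$ and $h^2$ tend to zero by (F1). The cubic term is at most $C_0\delta^3M^3$. Since $|u_j|\ge\min(|q_j|,1)$,
$$\liminf_j\int_{J_i}e^{-2\Psi(W_{n-1})}\chi_n|u_j|^2\,dm\ \ge\ \int_{J_i}e^{-2\Psi(W_{n-1})}\sigma\,dm-\eta_n\ \ge\ a_ie^{-2x_{i,n-1}/a_i}-\eta_n .$$
The last step is Jensen's inequality for the probability measure $\sigma\,dm/a_i$ on $J_i$, together with $\sigma\le1$ and $\Psi\ge0$. The extra $C_0\delta^3M^3$ in (8) absorbs the errors that tend to zero. This proves the claim.

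Choose $j_1,\dots,j_N$ successively so that (4)–(8) hold.

**Step 3: the walk is rarely stopped.** Recall that $N\delta^2=\tau$ and $|W_0|=1$. Summing (4) and (7) gives, for $0\le n\le N$,
$$\|W_n\|_2^2\le1+2\tau,\qquad\Big|\int_J\log|W_n|\,dm\Big|\le1\quad(J=\mathbb T,J_1,\dots,J_d).\tag{9}$$
Since $\log^+x\le x^2/2$, it follows that $\int_{\mathbb T}\log^-|W_n|\,dm\le\tau+2$. By Chebyshev's inequality, $\eta_n\le\eta$ for $1\le n\le N$. Summing (5) and using (1), we obtain
$$\|R_N\|_p\le2\beta\sqrt{p\tau}=\varepsilon/2.\tag{10}$$

**Step 4: the negative part of the logarithm is large.** Fix $i$. By (8), (1) and $\eta_n\le\eta$, the increment $x_{i,n}-x_{i,n-1}$ is always at least $-\delta^2/\tau=-1/N$. It is at least $\kappa\delta^2$ whenever $x_{i,n-1}\le L'$.

Since $x_{i,0}\ge0$ and $N\kappa\delta^2=\kappa\tau>L'$, some $x_{i,n}$ with $n\le N$ exceeds $L'$. Hence $x_{i,N}\ge L'-1$.

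Now $\Psi(w)\le2\log^+|w|+1$, so $\int_{J_i}\log^+|W_N|\,dm\ge(L'-2)/2=L+2$. Together with (9), this gives
$$\int_{J_i}\log^-|W_N|\,dm\ge L+1.\tag{11}$$

**Step 5: return to analytic functions.** Define two elements of $H^p$ by
$$Q=\delta\sum_{n=1}^Nq_{j_n},\qquad G=P_+W_N+\delta\sum_{n=1}^Ns_{j_n}.$$
By construction, $z^k+Q=W_N+R_N+\delta\sum_n s_{j_n}$. Therefore
$$G-z^k-Q=-R_N-P_-W_N .$$
Summing (6) gives $\|P_-W_N\|_p+\rho(Q)\le r^2$. With (10) and (1), we get
$$\rho(G-z^k)\le\rho(Q)+\|P_-W_N\|_p+\|R_N\|_p<\varepsilon .$$

Moreover, by (2) and the choice of $M'$,
$$\|G-W_N\|_1\le r^2+N\delta/M'\le2r^2<r .$$
In view of (3), $G\neq0$. Also by (3), $|G|\le|W_N|(1+|G-W_N|/r)$, so
$$\log^-|G|\ge\log^-|W_N|-|G-W_N|/r .$$
Integrating over $J_i$ and using (11) gives $\int_{J_i}\log^-|G|\,dm\ge L+1-2r\ge L$. $\square$

## 4. Proof of Theorem 3

**Step 1: the set $E=E_\rho$.** The open set $\mathbb T\setminus E$ is covered by countably many arcs on which every $\rho$-null sequence tends to zero in measure. Hence every $\rho$-null sequence tends to zero in measure on $\mathbb T\setminus E$. The hypothesis therefore gives $m(E)>0$. If $\rho$ is rotation invariant, then so is $E$, and $E=\mathbb T$.

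Let $I_1,\dots,I_d$ be open arcs meeting $E$, and put $J_i=I_i\cap E$. We check that Proposition 7 applies to these sets.

For each $i$, some $\rho$-null sequence fails to tend to zero in measure on $I_i$, and hence on $J_i$. Passing to a subsequence, we get a $\rho$-null sequence $(q_j^{(i)})_j$ with $\liminf_j\int_{J_i}|q_j^{(i)}|\,dm>0$. By the Arzelà–Ascoli theorem, along a common subsequence the limits
$$\pi_i(c)=\lim_j\int_{J_i}\Big|\sum_{l=1}^dc_lq_j^{(l)}\Big|\,dm$$
exist for all $c\in\mathbb C^d$ and all $i$. Each $\pi_i$ is a nonzero seminorm. Finitely many proper subspaces cannot cover $\mathbb C^d$, so some $c$ satisfies $\pi_i(c)>0$ for every $i$. The corresponding linear combination is a $\rho$-null sequence satisfying the hypothesis of Proposition 7.

**Step 2: dense open sets.** For $k\ge0$ and $0<\varepsilon<1$ put
$$U_{k,\varepsilon}=\{\mu\in P(E):\ \rho(S_\mu h-z^k)<3\varepsilon\ \text{ for some }h\in H^p\}.$$
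We show that the interior of $U_{k,\varepsilon}$ is dense in $P(E)$.

Let $V\subset P(E)$ be open and nonempty. It contains a finitely supported measure, with masses $\alpha_1,\dots,\alpha_d$ at distinct points $\zeta_1,\dots,\zeta_d\in E$. Choose disjoint open arcs $I_i\ni\zeta_i$ so short that $V$ contains every $\nu\in P(E)$ with $\nu(I_i)=\alpha_i$ for all $i$.

Apply Proposition 7 with $J_i=I_i\cap E$ and $L=1+\log(1/\varepsilon)$, and let $G$ be the resulting function. Put $\varphi=\log^+(\varepsilon/|G|)$. This function is integrable because $G\ne0$. Since $\varphi\ge\log^-|G|-\log(1/\varepsilon)$, we have $\int_{J_i}\varphi\,dm\ge1$. Define
$$w=\sum_{i=1}^d\frac{\alpha_i}{\int_{J_i}\varphi\,dm}\,\varphi\,\mathbf 1_{J_i},\qquad d\nu=w\,dm .$$
Then $\nu\in V$ and $0\le w\le\varphi$.

The function $b=S_\nu$ is outer, with $|b|=e^{-w}$ on $\mathbb T$. So $h=G/b$ belongs to the Smirnov class. On $\{w=0\}$ we have $|h|=|G|$. On $\{w>0\}$ we have $|h|\le|G|e^{\varphi}=\varepsilon$. Hence $h\in H^p$, and
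$$\int|h|^p(1-|b|^2)\,dm\le\varepsilon^p.\tag{12}$$

For every $\mu\in P(E)$ we have $|S_\mu|\le1$, and therefore
$$|S_\mu-b|^p\le2^{p-2}\big(1+|b|^2-2\operatorname{Re}(S_\mu\bar b)\big)\quad\text{on }\mathbb T.$$
As $\mu\to\nu$ in $P(E)$, the functions $S_\mu$ converge to $b$ pointwise in $\mathbb D$, hence weak\* in $L^\infty$. Multiply the last inequality by $|h|^p\in L^1$, integrate, and use (12):
$$\limsup_{\mu\to\nu}\|S_\mu h-G\|_p^p\le2^{p-2}\int|h|^p(1-|b|^2)\,dm<(2\varepsilon)^p .$$
Since $\rho(G-z^k)<\varepsilon$, a neighbourhood of $\nu$ lies in $U_{k,\varepsilon}$. Thus the interior of $U_{k,\varepsilon}$ meets $V$.

**Step 3: generic measures are singular.** Let $\gamma$ be continuous and increasing, with $\gamma(0)=0$. Let $O_n$ be the set of $\mu\in P(E)$ that give mass greater than $1-2^{-n}$ to some finite union $\Omega_n$ of open arcs $I$, each of length less than $2^{-n}$, with $\sum\gamma(|I|)<2^{-n}$.

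The set $O_n$ is open. It is dense because it contains all finitely supported measures. If $\mu\in\bigcap_nO_n$, then $\limsup_n\Omega_n$ has full $\mu$-measure and zero Hausdorff $\gamma$-measure. Taking $\gamma(t)=t$ shows that generic $\mu$ is singular.

**Step 4: conclusion.** By Baire's theorem, generic $\mu\in P(E)$ is singular and belongs to $U_{k,1/n}$ for all $k\ge0$ and $n\ge2$. For such $\mu$, consider the $\rho$-closure in $H^p$ of the polynomial multiples of $S_\mu$. It is a norm-closed subspace, so it contains $S_\mu H^p$. It therefore contains every $z^k$, and so it equals $H^p$. $\square$

## 5. Proofs of the remaining results

For a nonempty bounded set $B\subset H^2$, define the continuous seminorm
$$\rho_B(g)=\sup_{f\in B}|\langle f,g\rangle| .$$
If $f\in B\cap K_\theta$ and $h\in H^2$, then $\|f\|_2^2=\langle f,f-\theta h\rangle\le\rho_B(f-\theta h)$. So Theorem 3, with $p=2$, gives the following principle.

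**(D)** *Suppose that $q_j\to0$ weakly in $H^2$, $\rho_B(q_j)\to0$ and $\inf_j\|q_j\|_1>0$. Then there is a singular inner function $\theta$ such that no nonzero $f\in K_\theta$ has a nonzero multiple in $B$. If $B$ is rotation invariant, then $\theta=S_\mu$ works for generic $\mu\in P(\mathbb T)$.*

### Proof of Theorem 1

In each part, if the stated condition fails, then the class contains $H^2$ and is not avoided. We prove sufficiency using (D). All the sets $B$ below are rotation invariant, which gives the assertion about generic $\mu$.

**(b)** Take
$$B=\{f:\|f\|_2\le1,\ |\hat f(n)|\le\varepsilon_n\text{ for all } n\in\Lambda\}$$
and $q_j=z^{n_j}$, where $n_j\in\Lambda$, $n_j\to\infty$ and $\varepsilon_{n_j}\to0$.

**(a)** Apply (b) with $\Lambda=\{n:\lambda_n>0\}$ and $\varepsilon_n=\lambda_n^{-1/2}$.

**(c)** Replacing $\Phi(t)$ by $\min(\Phi(t),t)$ enlarges the class and preserves the hypothesis, so assume $\Phi(t)\le t$. Let
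$$B=\Big\{f:\|f\|_2\le1,\ \sum_n\Phi(|\hat f(n)|)\le1\Big\}.$$
By dominated convergence, every $H^2$ function in the class has a positive multiple in $B$.

Choose $t_j\to0$ with $\Phi(t_j)>0$ and $\Phi(t_j)/t_j^2\to\infty$. Put $N_j=\big\lceil1/(t_j\sqrt{\Phi(t_j)})\big\rceil$. Then $N_jt_j^2\to0$ and $N_j\Phi(t_j)\to\infty$. Define
$$q_j=N_j^{-1/2}\sum_{l=1}^{N_j}z^{2^l}.\tag{13}$$
This sequence is weakly null. Since $\|q_j\|_2=1$ and $\|q_j\|_4^4\le2$, Hölder's inequality gives $\|q_j\|_1\ge2^{-1/2}$.

A function $f\in B$ has at most $1/\Phi(t_j)$ coefficients of modulus greater than $t_j$. Estimating their contribution by Cauchy–Schwarz, and the others directly, we get
$$\rho_B(q_j)\le\big(N_j\Phi(t_j)\big)^{-1/2}+t_jN_j^{1/2}\to0 .$$

**(d)** Give $X\cap H^2$ the complete norm $\max(\|f\|_X,\|f\|_2)$, and let $B$ be its unit ball. The inclusion $X\cap H^2\to H^2$ is not onto, so its adjoint is not bounded below. Hence there are polynomials $g_j$ with $\|g_j\|_2=1$ and $\rho_B(g_j)\to0$. Since $B$ contains a positive multiple of each monomial, $\hat g_j(n)\to0$ for each $n$.

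By Khintchine's inequality, we can change the signs of the coefficients of $g_j$ to obtain $q_j$ with $\|q_j\|_1\ge c$, where $c>0$ is absolute. The sequence $(q_j)$ is weakly null, and solidity gives $\rho_B(q_j)=\rho_B(g_j)\to0$. $\square$

### Proof of Theorem 2

Suppose (i) fails. Put $\varepsilon_j=1/j+\sup_{\|f\|_\infty\le1}\|A_jf\|$, so that $\varepsilon_j\to0$. Every $K_\theta$ contains the nonzero bounded function $f=1-\overline{\theta(0)}\theta$, and $\|A_jf\|\le2\varepsilon_j$. So (ii) fails.

Suppose (i) holds. Along a subsequence, there are $f_j$ in the unit ball of $H^\infty$ and functionals $\ell_j\in Z_j^*$ of norm one with $|\ell_j(A_jf_j)|\ge c>0$. Define $q_j\in H^2$ by $\langle f,q_j\rangle=\ell_j(A_jf)$. Then $q_j\to0$ weakly, and $\|q_j\|_1\ge|\langle f_j,q_j\rangle|\ge c$. For
$$B=\{f:\|f\|_2\le1,\ \|A_jf\|\le\varepsilon_j\text{ for all }j\}$$
we have $\rho_B(q_j)\le\varepsilon_j$. Every $f\in H^2$ with $\limsup_j\|A_jf\|/\varepsilon_j<\infty$ has a positive multiple in $B$. So (D) gives (ii). $\square$

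### Proof of Corollary 4

Let $B$ be the unit ball of $X$. If the conclusion fails for some $\varepsilon$, there are $f_j$ in the unit ball of $H^\infty$ with $\operatorname{dist}_{H^2}(f_j,jB)\ge\varepsilon$. By the separation theorem, there are unit vectors $q_j\in H^2$ with
$$1\ge\|q_j\|_1\ge\operatorname{Re}\langle f_j,q_j\rangle\ge\varepsilon+j\rho_B(q_j).$$
Thus $\rho_B(q_j)\to0$. Since $X$ is dense in $H^2$, the sequence $(q_j)$ is weakly null. By (D), $X$ is avoided, a contradiction. $\square$

### Proof of Corollary 5

**(a)** By the closed graph theorem, $\rho=\|\cdot\|_Y$ is continuous on $H^p$. The given sequence tends to zero pointwise in $\mathbb D$, so it is $\rho$-null. Apply Theorem 3 and the density of $H^p$ in $Y$.

**(b)** No singular inner function is cyclic in $H^2$. Suppose $Y\ne H^2$. Since $H^2$ is dense in $Y$, the two norms are not equivalent on $H^2$. So there are polynomials $g$ with $\|g\|_2=1$ and $\|g\|_Y$ arbitrarily small.

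For such a $g$, take $n>\deg g$ and $\omega=e^{2\pi i/n}$. Then $\frac1n\sum_{l=1}^n|g(\omega^l\zeta)|^2=1$ for all $\zeta\in\mathbb T$. With independent random signs $\xi_l$, put
$$q(z)=n^{-1/2}\sum_{l=1}^n\xi_l\,g(\omega^lz).$$
By Khintchine's inequality and the type $2$ property, there are constants $c,C>0$, independent of $g$, such that
$$\mathbb E\|q\|_1\ge c,\qquad\mathbb E\|q\|_2^2=1,\qquad\mathbb E\|q\|_Y^2\le C\|g\|_Y^2 .$$
Consequently, some choice of signs satisfies
$$\|q\|_1\ge\frac c2+\frac c4\Big(\|q\|_2^2+\frac{\|q\|_Y^2}{C\|g\|_Y^2}\Big).$$
Since $\|q\|_1\le\|q\|_2$, this implies
$$\|q\|_1\ge c/2,\qquad \|q\|_2\le4/c,\qquad \|q\|_Y\le(4\sqrt C/c)\|g\|_Y.$$
Let $\|g\|_Y\to0$ and apply (a). $\square$

**Remark.** The polynomials (13) tend to zero in $\ell^s_A$ for every $s>2$. By Corollary 5(a), $S_\mu$ is cyclic in all the spaces $\ell^s_A$, $2<s<\infty$, for generic $\mu\in P(\mathbb T)$. By Step 3 of Section 4, such a $\mu$ can be carried by a set of Hausdorff dimension zero. In contrast, the measures used in [2, 3, 7] satisfy a Zygmund smoothness condition, and so give no mass to sets of dimension less than one.
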